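\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\GW}{{\rm GW}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Percolation of hard sticks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sticks of length $L$ and radius $1$ in $\BR^d$, $d\geq3$, which
may not overlap, and which are linked when they come within a fixed
distance of each other. The sticks follow a Gibbs measure with activity of
order $L^{-2}$, and so they can align spontaneously. We prove that as
$L\to\infty$, percolation is governed by the largest eigenvalue of an
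explicit operator built from the minimizers of Onsager's free energy. This
gives the exact asymptotic threshold throughout the isotropic phase. For
$d=3$ we also prove that percolation is not monotone in the density: in a
suitable, arbitrarily weak, orienting field, adding sticks can destroy the
infinite cluster.
\end{abstract}

\section{Introduction}

In the Poisson stick model, sticks of length $L$ and radius $1$ are dropped
independently in $\BR^d$. Broman \cite{Br} proved that the critical
intensity is of order $L^{-2}$ for uniformly oriented sticks and of order
$L^{-1}$ for parallel ones. His motivating example is a suspension of
conducting nanowires. He raised the questions of whether these orientation
laws are physically realistic, and of how the threshold depends on the law
in general.

Real wires cannot overlap, and current passes between them by tunnelling
across small gaps. Moreover, their orientation law is not something that
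one gets to choose. Onsager \cite{On} argued that exclusion alone makes long
sticks pass from an isotropic phase to an aligned, or \emph{nematic}, phase.
This happens at densities of order $L^{-2}$, which is also where percolation
sets in. Exclusion is therefore not a small perturbation.

The physics literature makes two predictions about such hard sticks in
$\BR^3$. The first is that in the isotropic phase, sticks of diameter $D$
which are linked across gaps of width $\delta$ start to percolate at volume
fraction $D^2/(2L\delta)$, see \cite{KS,SMS}. The second, due to Finner,
Schilling and van der Schoot \cite{FSS}, is that in the nematic phase
percolation is essentially decided by $\delta/D$, and that it can be
\emph{lost} when the density increases. These predictions rest on truncated
virial expansions and on simulations. The purpose of this paper is to prove
them.

The rigorous results that we know of for percolation of Gibbs processes,
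such as \cite{Ar,Ma} for hard disks and \cite{Ja,St} for other
interactions, do not locate the threshold for hard sticks. The virial
expansion behind Onsager's theory was justified at low density in
\cite{JKT}, but we will need to go beyond that regime.

Informally, the model is as follows (see Section \ref{sec:model} for the
definition). Let $v_L$ be the leading term of the mean excluded volume of
two uniformly oriented sticks. It is a constant times $L^2$, and
$v_L=\pi L^2$ if $d=3$. Take a Poisson process of sticks in which direction
$p$ has intensity $z\phi(p)/v_L$, and condition it to have no overlaps. Here
$z>0$ is the activity, and $\phi$ describes an external orienting field, so
that $\phi\equiv1$ means no field. In infinite volume there may be several
Gibbs measures. Two sticks are \emph{linked} if their axes are within
distance $2\alpha$, where $\alpha>1$, and we put
\[
\beta=\alpha^{d-2}-1 .
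\]
We call $(z,\phi,\alpha)$ \emph{percolating} if, for all large $L$, every
Gibbs measure almost surely has an infinite cluster of linked sticks. We
call it \emph{non-percolating} if, for all large $L$, every Gibbs measure
almost surely has none. For a translation invariant Gibbs measure $\mu$, let
$n(\mu)$ be the intensity of sticks and $n_\infty(\mu)$ the intensity of
sticks in infinite clusters.

Our first result concerns the isotropic phase.

\begin{theorem}\label{thm:iso}
For every $d\geq3$ there is a $B_*>0$, with $B_*\geq4.6$ if $d=3$, such that
the following holds. Let $\phi\equiv1$ and $z=Be^B$ with $0<B<B_*$. Then
$(z,\phi,\alpha)$ is percolating if $\beta B>1$ and non-percolating if
$\beta B<1$. Moreover, for any translation invariant Gibbs measures $\mu_L$,
\[
v_L\,n(\mu_L)\to B\qquad\text{and}\qquad n_\infty(\mu_L)/n(\mu_L)\to\vartheta,
\]
where $\vartheta$ is the largest solution of
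$\vartheta=1-e^{-\beta B\vartheta}$.
\end{theorem}
\noindent{\bf Remarks:} The constant $B_*$, defined in \eqref{eqn:Bstar}, is
exactly the end of the isotropic phase in Onsager's theory. Numerically
$B_*\approx6.58$ for $d=3$, see \cite{VL}.

For $d=3$ the volume fraction is asymptotic to $B/L$. The threshold is thus
at volume fraction $1/((\alpha-1)L)$, which is the predicted value since
$D=2$ and $\delta=2(\alpha-1)$.
\medskip

Our second result concerns high densities. It has no counterpart for Poisson
sticks, where percolation is monotone in the intensity.

\begin{theorem}\label{thm:dense}
Let $d=3$.
\begin{itemize}
\item[(a)] If $\alpha>5/4$, then $(z,1,\alpha)$ is percolating for every
large enough $z$.
\item[(b)] If $\alpha<11/9$, then the following holds for every large enough
$z$. For $\phi\equiv1$, any translation invariant Gibbs measures satisfy
$n_\infty(\mu_L)/n(\mu_L)\to0$. Furthermore, there are $\phi$ arbitrarily
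close to $1$ in the uniform norm for which $(z,\phi,\alpha)$ is
non-percolating.
\item[(c)] If $28/23<\alpha<11/9$, for instance if $\alpha=1.22$, there are
$z_1<z_2$, and $\phi$ arbitrarily close to $1$, such that
$(z_1,\phi,\alpha)$ is percolating and $(z_2,\phi,\alpha)$ is
non-percolating. For large $L$, the intensity of sticks is higher at $z_2$
than at $z_1$.
\end{itemize}
\end{theorem}
\noindent{\bf Remark:} The weak field selects one direction of alignment.
Without it, we prove in (b) that the fraction of sticks in infinite clusters
tends to zero, but not that it equals zero for finite $L$. We have not tried
to optimize the numerical constants.
\medskip

Both theorems follow from Theorem \ref{thm:general}, which covers every $z$
and every $\phi$. Its proof centers on the \emph{free set}, the set of
positions at which one more stick could be inserted. We identify the weak
limit of this set by an entropy argument, and then express counts of paths
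and clusters as integrals over it. In this way we need neither a cluster
expansion, nor correlation inequalities, nor uniqueness of the Gibbs measure.
The passage from a branching process to an infinite cluster follows the
scheme used for independent models by Penrose \cite{Pe} and by Bollob\'as,
Janson and Riordan \cite{BJR}, but we have to replace their independent
sprinkling.

Section \ref{sec:model} defines the model, and Section \ref{sec:alt} states
the general theorem. Section \ref{sec:free} studies the free set. The
subcritical and supercritical cases are treated in Sections \ref{sec:sub}
and \ref{sec:super}. The analytic calculations are collected in Appendix
\ref{app}.

\section{The hard stick model}\label{sec:model}

Let $\BS$ be the unit sphere with its uniform probability measure $dp$. A
stick is a point $\xi=(x,p)$ of $X=\BR^d\times\BS$, with center $x$ and
direction $p$, and we write $d\xi=dx\,dp$. A \emph{cube} is a translate of
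$Q_r=[-r,r]^d\times\BS$. We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$
for the scalar product and norm of $L^2(X)$ or $L^2(\BS)$, and also
$\|\cdot\|$ for the operator norm. Constants $c,C>0$ never depend on $L$.

Functions on a fixed cube with a fixed uniform bound form a compact
metrizable space in the weak topology of $L^2$. Weak convergence is written
$\rightharpoonup$. Convergence of random functions, in law or in
probability, refers to this topology.

\subsection{Gibbs measures}

Let $\kappa_j$ be the volume of the unit ball of $\BR^j$, and put
\[
s_d=\int\sin\angle(p,q)\,dq,\qquad v_L=2^{d-2}\kappa_{d-2}s_dL^2,\qquad
N=L^d/v_L,\qquad\epsilon=2/L .
\]
Note that $N\to\infty$ since $d\geq3$. We assume that $\phi$ is continuous,
positive and even, and write $w=z\phi$. From now on we shrink space by the
factor $L$. The axis of $(x,p)$ is then $\{x+tp:|t|\leq1/2\}$, and the
activity is $Nw$. Two sticks \emph{overlap} if the distance between their
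axes is at most $\epsilon$, and they are \emph{linked} if it lies in
$(\epsilon,\alpha\epsilon]$. For large $L$, their centers are in both cases
at distance less than $2$.

For a bounded $a\geq0$ supported in a cube, let $\BP_a$ be the law of a
Poisson process $\omega$ with intensity $Na$, conditioned to have no
overlaps. Its partition function is
\[
Z(a)=\sum_{j\geq0}\frac{N^j}{j!}\int^*\prod_{i=1}^ja(\xi_i)\,d\xi_i ,
\]
where $\int^*$ is taken over tuples without overlaps. The \emph{free set}
$F(\omega)$ consists of the sticks that overlap no stick of $\omega$.

A \emph{Gibbs measure} is a law on configurations without overlaps such
that, for each cube $Q$, the conditional law of $\omega\cap Q$ given
$\omega\setminus Q$ is $\BP_a$ with $a=w1_Q1_{F(\omega\setminus Q)}$. If
$Q=Q_r$, this $a$ belongs to the weakly compact set
\[
\CA_r=\{a:\ w1_{Q_{r-2}}\leq a\leq w1_{Q_r}\}.
\]
To prove an asymptotic statement uniformly over $\CA_r$, it therefore
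suffices to prove it along weakly convergent sequences $a_L$. We do so
without further comment.

Under $\BP_a$ we write
\[
b=a1_{F(\omega)} .
\]
Expanding the definitions gives
\begin{equation}\label{eqn:split}
Z(a+a')=Z(a)\,\BE_a\big[Z(a'1_{F(\omega)})\big]
\end{equation}
and the Georgii--Nguyen--Zessin formula
\begin{equation}\label{eqn:GNZ}
\BE_a\sum_{\xi_1,\dots,\xi_j\in\omega}^{\neq}H(\xi,\omega)
=N^j\,\BE_a\int^*H(\xi,\omega\cup\{\xi_1,\dots,\xi_j\})
\prod_{i=1}^jb(\xi_i)\,d\xi_i .
\end{equation}
In particular, the $j$-point correlation function is at most $(CN)^j$. We
give the sticks independent uniform labels in $[0,1]$, thought of as arrival
times, and let $\omega_t$ consist of the sticks with label at most $t$.
Formula \eqref{eqn:GNZ} remains valid if the added sticks are labelled in
the same way.

\subsection{The limiting objects}

Let $k$ be the operator on $L^2(\BS)$ with kernel
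$k(p,q)=\sin\angle(p,q)/s_d$, so that $k1=1$. \emph{Onsager's functional} is
defined for $\rho\geq0$ on $\BS$ by
\[
\Omega(\rho)=\int\rho\Big(\log\frac\rho w-1\Big)dp+\frac12\langle\rho,k\rho\rangle .
\]
Let $\CM$ be its set of minimizers. Replacing $\rho$ by $\min(\rho,w)$ does
not increase $\Omega$, so minimizers exist by weak compactness, and the
first variation gives $\rho=we^{-k\rho}$. Hence $\CM$ is a compact set of
positive functions in $C(\BS)$. We call $w$ \emph{non-degenerate} if there
are $\rho_*\in\CM$ and $\gamma>0$ such that
\begin{equation}\label{eqn:nondeg}
\Omega(\rho)-\Omega(\rho_*)\geq\gamma\|\rho-\rho_*\|^2
\qquad\text{for all }0\leq\rho\leq w .
\end{equation}
In that case $\CM=\{\rho_*\}$. Let $\Lambda(\rho)$ be the largest eigenvalue
of $f\mapsto k(\rho f)$.

The spatial version of $k$ is the symmetric operator
\[
Kf(x,p)=\int k(p,q)\int_{-1/2}^{1/2}\int_{-1/2}^{1/2}f(x+sp+tq,q)\,ds\,dt\,dq .
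\]
With $\bar f(x,p)=\int_{-1/2}^{1/2}f(x+sp,p)\,ds$, we have
\begin{equation}\label{eqn:bar}
\langle f,Kf\rangle=\int_{\BR^d}\langle\bar f(x,\cdot),k\bar f(x,\cdot)\rangle\,dx .
\end{equation}
For a bounded $\sigma\geq0$ on $X$, let $\GW(\sigma)$ be the branching
process in which the children of $\xi$ form a Poisson process with intensity
$\beta\sigma(\xi')K(\xi,d\xi')$. For a function $\rho$ of the direction
alone, put
\[
\theta(\rho)=\int\rho(p)\,
\BP\big(\GW(\rho)\text{ started from }(0,p)\text{ survives}\big)\,dp .
\]
The survival probability is the largest solution of
$f=1-e^{-\beta k(\rho f)}$, and $\theta(\rho)>0$ if and only if
$\beta\Lambda(\rho)>1$, see \cite[Theorem 6.1]{BJR}.

\section{A general statement}\label{sec:alt}

\begin{theorem}\label{thm:general}
Let $d\geq3$, and let $z$, $\phi$ and $\alpha$ be arbitrary.
\begin{itemize}
\item[(i)] If $w$ is non-degenerate and $\beta\Lambda(\rho_*)<1$, then
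$(z,\phi,\alpha)$ is non-percolating.
\item[(ii)] If $\beta\Lambda(\rho)>1$ for every $\rho\in\CM$, then
$(z,\phi,\alpha)$ is percolating.
\item[(iii)] Let $\mu_L$ be translation invariant Gibbs measures. Every
limit point of $v_Ln(\mu_L)$ lies between the infimum and the supremum of
$\int\rho$ over $\CM$. Every limit point of $v_Ln_\infty(\mu_L)$ lies
between the infimum and the supremum of $\theta(\rho)$ over $\CM$.
\end{itemize}
\end{theorem}

To apply this, we need to know something about the minimizers. Let
\begin{equation}\label{eqn:Bstar}
B_*=\sup\Big\{B:\ \int(f\log f-f+1)\,dp+\frac B2\langle f-1,k(f-1)\rangle\geq0
\text{ for all }f\geq0\Big\}.
\end{equation}
The following lemma is proved in Appendix \ref{app:onsager}.

\begin{lemma}[\bf Minimizers of Onsager's functional]\label{lem:onsager}
\
\begin{itemize}
\item[(a)] We have $B_*>0$, and $B_*\geq4.6$ if $d=3$. If $B<B_*$, then
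$w\equiv Be^B$ is non-degenerate with $\rho_*\equiv B$.
\item[(b)] Let $d=3$, and let $\rho_z$ be any minimizer for $w\equiv z$. As
$z\to\infty$ we have $\int\rho_z\to\infty$ and
$4\leq\liminf\Lambda(\rho_z)\leq\limsup\Lambda(\rho_z)\leq9/2$.
\item[(c)] The non-degenerate $w$ are dense in the uniform norm.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:iso} and \ref{thm:dense} from
Theorem \ref{thm:general}]
For $\rho\equiv B$ we have $\Lambda(\rho)=B$ and $\theta(\rho)=B\vartheta$.
Theorem \ref{thm:iso} thus follows from Lemma \ref{lem:onsager}(a).

Now let $d=3$, so that $\beta=\alpha-1$. Lemma \ref{lem:onsager}(b) gives
Theorem \ref{thm:dense}(a) and the first claim of (b). If $w_j\to w$
uniformly, then minimizers for $w_j$ form a precompact sequence in $C(\BS)$
whose limit points are minimizers for $w$. A strict inequality for
$\Lambda(\rho)$ or $\int\rho$ which holds on all of $\CM$ therefore persists
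under small changes of $\phi$. Together with Lemma \ref{lem:onsager}(c),
this gives the second claim of (b). For (c), note that $4.6\beta>1$. Take
$z_1=Be^B$ with $1/\beta<B<4.6$, take $z_2$ large, and then take $\phi$ as
in (b) and close enough to $1$.
\end{proof}

Here is an informal explanation of Theorem \ref{thm:general}.
\begin{itemize}
\item[Step 1:] Suppose that the sticks have intensity $N\rho$. A test stick
then overlaps a roughly Poisson number of them, with mean $k\rho$, and so it
is free with probability $e^{-k\rho}$. By \eqref{eqn:GNZ} we get
$\rho=we^{-k\rho}$. The system picks a solution of least free energy.
\item[Step 2:] Excluded volume is proportional to the power $d-2$ of the
radius. The positions linked to a stick therefore have $\beta$ times the
measure of those that overlap it.
\item[Step 3:] Two linked sticks are close to each other in one place only,
so few other sticks interact with both. Clusters should then look like
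$\GW(\rho)$.
\item[Step 4:] At high density $m=\int\rho$, the sticks align to within an
angle of order $1/m$. The number of links per stick therefore stays bounded
as $m$ grows.
\end{itemize}
The difficulty is that percolation at a fixed $L$ involves arbitrarily large
regions. All of this must therefore hold uniformly in the boundary
conditions.

\section{The free set}\label{sec:free}

Define
\[
K_Lf(\xi)=N\int_{\xi'\text{ overlaps }\xi}f(\xi')\,d\xi',\qquad
T_Lf(\xi)=N\int_{\xi'\text{ is linked to }\xi}f(\xi')\,d\xi' .
\]
All the geometry that we need is in the next lemma, which is proved in
Appendix \ref{app:op}.

\begin{lemma}[\bf Operator estimates]\label{lem:op}
Let $Q$ be a cube.
\begin{itemize}
\item[(a)] The functions $K_L1$ and $T_L1$ are uniformly bounded,
$\|K_L-K\|\to0$ and $\|T_L-\beta K\|\to0$. The operator $K1_Q$ is compact.
\item[(b)] Let $j\geq3$. The $j$-tuples in $Q$ in which, cyclically, each
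stick overlaps or is linked to the next, have measure $o(N^{1-j})$.
\item[(c)] If $0\leq v_j\leq C$ and $v_j\to0$ in $L^1_{\rm loc}$, then
$K^2v_j\to0$ locally uniformly.
\item[(d)] If $f,g\geq0$ are non-zero and supported in $Q$, then
$\langle f,(1_QK)^jg\rangle>0$ for some $j\geq1$.
\end{itemize}
\end{lemma}

By (a), $K_L$ and $T_L$ turn weakly convergent sequences on a cube into norm
convergent ones. We will use this repeatedly.

For a bounded $a\geq0$ on a cube, let
\[
\Omega_a(\rho)=\int\rho\Big(\log\frac\rho a-1\Big)d\xi
+\frac12\langle\rho,K\rho\rangle,\qquad P(a)=-\min\Omega_a ,
\]
and let $\CM(a)$ be the set of minimizers. As before, they exist and satisfy
$\rho=ae^{-K\rho}$. By convex duality, $\Omega_a$ is the supremum, over a
countable set of continuous $\chi$, of the weakly continuous functionals
\[
\Omega_{a,\chi}(\rho)=\langle\rho,\chi\rangle-\int ae^\chi+\frac12\langle\rho,K\rho\rangle .
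\]

Part (a) of the next lemma is Onsager's formula, in the variational form
familiar from Kac potentials \cite{GP}. We need it for rapidly oscillating
$a_L$, since that is what boundary conditions produce. The proof writes
relative entropy as the cost of a control, in the spirit of \cite{BDM}.

\begin{lemma}[\bf Limit of the free set]\label{lem:free}
Let $a_L\geq0$ be uniformly bounded and supported in a fixed cube, with
$a_L\rightharpoonup a$.
\begin{itemize}
\item[(a)] $N^{-1}\log Z(a_L)\to P(a)$.
\item[(b)] Every subsequential limit in law of $b$ under $\BP_{a_L}$ lies
almost surely in $\CM(a)$.
\item[(c)] For bounded $g\geq0$ and $\delta>0$ there is a $c>0$ such that,
for large $L$,
\[
\BP_{a_L}\Big(\langle g,b\rangle\geq\max_{\rho\in\CM(a)}\langle g,\rho\rangle+\delta\Big)\leq e^{-cN}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Consider a process in which sticks arrive during $[0,1]$ with a predictable
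intensity $Nu_t(\xi)$. Let $F_t$ be the free set at time $t$, and call $u$
\emph{admissible} if $0\leq u_t\leq a_L1_{F_{t-}}$. By the likelihood
formula for point processes \cite[Chapter VIII]{Bre}, the entropy of this
process relative to the Poisson process with intensity $Na_L$ is
$N\int a_L+N\BE[S(u)]$, where
\[
S(u)=\int_0^1\!\!\int u_t\Big(\log\frac{u_t}{a_L}-1\Big)d\xi\,dt .
\]
Among laws without overlaps, the relative entropy is minimized by the
labelled version of $\BP_{a_L}$, and the minimum is
$N\int a_L-\log Z(a_L)$. Hence
\begin{equation}\label{eqn:control}
N^{-1}\log Z(a_L)\geq-\BE[S(u)]
\end{equation}
for admissible $u$. Under $\BP_{a_L}$, given the past, the sticks arriving
after time $t$ have law $\BP_{(1-t)a_L1_{F_t}}$ and uniform labels in
$(t,1]$. By \eqref{eqn:GNZ}, the intensity of $\BP_{a_L}$ is therefore
admissible, and it gives equality in \eqref{eqn:control}.

For admissible $u$, put
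\[
U_t=\int_0^tu_s\,ds,\qquad M_t=1_{F_t}\exp(K_LU_t).
\]
Sticks overlapping $\xi$ arrive at rate $K_Lu_t(\xi)$, so $M_t(\xi)$ is a
bounded martingale with mean $1$. For bounded $g$, the martingale
$\langle ga_L,M_t\rangle$ has jumps of size $O(1/N)$ at rate $O(N)$. Thus
\begin{equation}\label{eqn:mart}
\BE\big[\langle ga_L,M_t-1\rangle^2\big]\leq C/N .
\end{equation}

For the lower bound in (a), take $\rho\in\CM(a)$ and
$u_t=a_Le^{-(1-t)K\rho}1_{F_{t-}}$. Put
$\rho_L=a_Le^{-K\rho}\rightharpoonup\rho$ and $D_t=K_LU_t-tK\rho$. Then
$u_t=\rho_LM_{t-}e^{-D_t}$, and since $D_t$ is bounded,
\[
\|D_t\|\leq C\int_0^t\|D_s\|\,ds+\int_0^1\|K_L(\rho_LM_s)-K\rho\|\,ds .
\]
The last term tends to $0$ in probability by \eqref{eqn:mart} and Lemma
\ref{lem:op}(a). Gronwall's inequality gives $\|D_t\|\to0$, and hence
$u_t\rightharpoonup\rho$, in probability. Therefore
\[
\BE[S(u)]\to-\frac12\langle\rho,K\rho\rangle-\int\rho=\Omega_a(\rho)=-P(a).
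\]

For the upper bound, let $u$ be the intensity of $\BP_{a_L}$. Apply the
inequality $u\log(u/y)-u\geq u\psi-ye^\psi$ with $y=a_L1_{F_{t-}}$ and
$\psi=\chi+K_LU_t$. This gives
\[
S(u)\geq\langle U_1,\chi\rangle+\frac12\langle U_1,K_LU_1\rangle
-\int_0^1\langle a_Le^\chi,M_t\rangle\,dt=\Omega_{a,\chi}(U_1)+o(1),
\]
where the error tends to $0$ in mean. Pass to a subsequence along which
$U_1$ converges in law to a random $\rho$. Taking the maximum over finitely
many $\chi$, and then more and more of them, we get
\[
\liminf\BE[S(u)]\geq\BE[\Omega_a(\rho)]\geq-P(a).
\]
This proves (a), and it also shows that $\rho\in\CM(a)$ almost surely. By
\eqref{eqn:mart} and Lemma \ref{lem:op}(a), $b=a_LM_1e^{-K_LU_1}$ converges
in law to $ae^{-K\rho}=\rho$. This proves (b).

For (c), note that for any bounded $f\geq0$ on the cube and $0<s\leq1$,
\[
\frac{d}{ds}\log Z(sf)=N\int f(\xi)\,\BP_{sf}(\xi\in F(\omega))\,d\xi
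\geq N\int f\,(1-K_Lf).
\]
Using this with $f=tgb$ in \eqref{eqn:split}, we get
\[
\BE_{a_L}\big[e^{Nt\langle g,b\rangle}\big]\leq e^{CNt^2}Z(a_L(1+tg))/Z(a_L).
\]
Let $\rho_t\in\CM(a(1+tg))$. Then
$P(a(1+tg))-P(a)\leq t\langle g,\rho_t\rangle$. Also
$\Omega_a(\rho_t)\leq-P(a)+Ct$, so every weak limit point of $\rho_t$ as
$t\downarrow0$ is in $\CM(a)$. Now fix a small $t$, and apply (a) and
Markov's inequality.
\end{proof}

It remains to relate $\CM(a)$ to $\CM$. A point $y\in\BR^d$ is
\emph{$(R,\delta)$-regular} for $\rho$ if there is a $\rho_0\in\CM$ with
$|\rho-\rho_0|\leq\delta\rho_0$ almost everywhere on $y+Q_R$. The next lemma
is proved in Appendix \ref{app:box}.

\begin{lemma}[\bf Minimizers in a large cube]\label{lem:box}
Let $R,\delta>0$. If $r$ is large enough, then for every $a\in\CA_r$ and
$\rho\in\CM(a)$, all but a fraction $\delta$ of the points of $[-r,r]^d$ are
$(R,\delta)$-regular. If $w$ is non-degenerate, then in addition the origin
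is $(R,\delta)$-regular.
\end{lemma}

\section{The subcritical case}\label{sec:sub}

Here and in the next section we use the theorem of Liggett, Schonmann and
Stacey \cite{LSS}. Suppose that each site of $\BZ^d$ is good with
conditional probability at least $1-\eta$, given the states of all sites
beyond a fixed distance. Then the good sites dominate a Bernoulli site
percolation whose parameter tends to $1$ as $\eta\to0$.

The idea is to count paths of length of order $\log N$. These are long
enough to be unlikely when the free set is typical. They are also short
enough for an atypical free set to contribute nothing.

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Fix $\beta\Lambda(\rho_*)<\nu_1<\nu_2<1$, and consider the random operator
$A=\sqrt b\,T_L\sqrt b$. It is symmetric and uniformly bounded, with a
non-negative kernel of range less than $2$. Tile space by translates of
$Q_R$, with $R$ an integer. For $f\geq0$, the part of $\langle f,Af\rangle$
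which involves two different tiles is at most $C$ times the integral of
$f^2$ over the points within distance $2$ of the boundaries of the tiles.
Averaging over the integer shifts of the tiling gives, for any cube $Q$,
\begin{equation}\label{eqn:localize}
\|1_QA1_Q\|\leq\max_y\|1_{y+Q_R}A1_{y+Q_R}\|+C/R ,
\end{equation}
where the maximum is over $y\in\BZ^d$ such that $y+Q_R$ meets $Q$. Fix $R$
with $C/R<\nu_2-\nu_1$.

For $0\leq\sigma\leq w$ on $Q_R$, consider
\[
\|\sqrt\sigma K\sqrt\sigma\|=\sup\Big\{\langle f,Kf\rangle:\ f\geq0,\ \int f^2/\sigma\leq1\Big\}.
\]
This is increasing in $\sigma$. It is weakly upper semicontinuous, because
$K1_{Q_R}$ is compact and $\int f^2/\sigma$ is jointly weakly lower
semicontinuous. For $\sigma=\rho_*1_{Q_R}$ it is at most $\Lambda(\rho_*)$,
by \eqref{eqn:bar} and Jensen's inequality. Choose $\delta>0$ with
$(1+\delta)\beta\Lambda(\rho_*)<\nu_1$. By weak compactness, there are
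finitely many bounded $g_i\geq0$ on $Q_R$ and a $\delta'>0$ such that the
inequalities
\[
\langle g_i,\sigma\rangle\leq(1+\delta)\langle g_i,\rho_*\rangle+\delta'
\]
together imply $\beta\|\sqrt\sigma K\sqrt\sigma\|\leq\nu_1-\delta'$. Lemmas
\ref{lem:box}, \ref{lem:free}(c) and \ref{lem:op}(a) now give an $r$ such
that, for large $L$,
\begin{equation}\label{eqn:rare}
\sup_{a\in\CA_r}\BP_a\big(\|1_{Q_R}A1_{Q_R}\|>\nu_1\big)\leq e^{-cN}.
\end{equation}

Let $m=\lceil2\log N/\log(1/\nu_2)\rceil$, and tile space by translates of
$Q_m$. Call a tile bad if a self-avoiding path of $m$ links starts in it.
Such a path from $Q_m$ stays in $Q_{3m}$. Take any Gibbs measure, and
condition on the sticks outside $Q_{4m}$. By \eqref{eqn:GNZ},
\eqref{eqn:localize} and \eqref{eqn:rare}, the expected number of these
paths is at most
\[
N\,\BE\big\langle\sqrt b\,1_{Q_m},(1_{Q_{3m}}A1_{Q_{3m}})^m\sqrt b\,\big\rangle
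\leq CNm^d\big(\nu_2^m+C^mm^de^{-cN}\big),
\]
which tends to $0$. By \cite{LSS}, for large $L$ there is almost surely no
infinite sequence of distinct bad tiles in which each tile touches the next.
An infinite cluster would produce such a sequence.
\end{proof}

\section{The supercritical case}\label{sec:super}

Call a cluster \emph{$M$-large} if it has at least $M$ sticks. We first
count the sticks in $M$-large clusters. We then show that almost all of them
belong to the same cluster, and finally we join these clusters across
neighboring cubes.

\subsection{Local clusters}

For a cube $Q$ and $0<s\leq1$, let $G(Q,s,M)$ be the set of sticks in
$M$-large clusters of $\omega_s\cap Q$. Put
\[
I_M(\sigma)=\int\sigma(\xi)\,\BP\big(\GW(\sigma)\text{ started from }\xi
\text{ has at least }M\text{ individuals}\big)\,d\xi .
\]

\begin{lemma}[\bf Sticks in large clusters]\label{lem:local}
Let $a_L\in\CA_r$, and suppose that $b$ converges in law to $\rho$ under
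$\BP_{a_L}$. Then $|G(Q,s,M)|/N$ converges in law to $I_M(s\rho1_Q)$.
\end{lemma}
\begin{proof}
For a tree $\tau$ on the vertices $1,\dots,j$, let $NY_\tau$ be the number
of injective maps from $\tau$ to $\omega_s\cap Q$ which send edges to links.
Let
\[
\hat Y_\tau=N^{j-1}\int^*_{Q^j}\prod_{\{i,i'\}\in\tau}
1(\xi_i,\xi_{i'}\text{ are linked})\prod_{i=1}^jsb(\xi_i)\,d\xi_i .
\]
Adding $j$ given sticks to $\omega$ changes $b$ on a set of measure
$O(1/N)$, and so it changes $\hat Y_\tau$ by $O(1/N)$. By the bound on the
correlation functions, it changes $Y_\tau$ by $O(1/N)$ in mean, uniformly in
the added sticks. Applying \eqref{eqn:GNZ} to
$\BE[Y_\tau\tanh(Y_\tau-\hat Y_\tau)]$ therefore gives
\[
\BE\big[(Y_\tau-\hat Y_\tau)\tanh(Y_\tau-\hat Y_\tau)\big]\leq C/N .
\]
Thus $Y_\tau-\hat Y_\tau\to0$ in probability.

By Lemma \ref{lem:op}(b), we may drop the star in $\hat Y_\tau$ at a cost of
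$o(1)$. Now integrate out the vertices one leaf at a time, using Lemma
\ref{lem:op}(a). With $\sigma=s\rho1_Q$, we find that the $Y_\tau$ converge
jointly in law to the total masses of the measures
\[
\pi_\tau(d\xi)=d\xi_1\prod_{(i,i')}\beta K(\xi_i,d\xi_{i'})\prod_i\sigma(\xi_i),
\]
where the edges $(i,i')$ are directed away from the root $1$.

Next we count the copies of $\tau$ which are whole clusters. If $D$ is the
number of other sticks linked to a copy, then $1(D=0)$ lies between
consecutive partial sums of $\sum_l(-1)^l\binom Dl$. By Lemma
\ref{lem:op}(b), the expected number of copies of a fixed connected graph
with a cycle is $o(N)$. Up to such terms, the sum of $\binom Dl$ over the
copies of $\tau$ counts copies of $\tau$ with $l$ unordered extra leaves.
After division by $N$, it therefore converges to
$\int(\sum_i\beta K\sigma(\xi_i))^l\,d\pi_\tau/l!$, which is at most
$C^{l+1}/l!$. Hence the number of copies which are whole clusters, divided
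by $N$, converges to
\[
\int\exp\Big(-\sum_i\beta K\sigma(\xi_i)\Big)\,d\pi_\tau .
\]
Divided by the number of automorphisms of $\tau$ fixing the root, this is
the $\sigma$-integral of the probability that $\GW(\sigma)$ has family tree
$\tau$. Summing over the rooted trees with fewer than $M$ vertices, and
subtracting from $|\omega_s\cap Q|/N$, proves the lemma.
\end{proof}

\subsection{Joining the large clusters}

The sticks arriving after time $s$ are not independent of $\omega_s$, so we
cannot sprinkle in the usual way. Instead we use that large clusters can
merge only a small number of times, and that by \eqref{eqn:GNZ} there can
then be only little room for merging them.

\begin{lemma}[\bf One dominant cluster]\label{lem:merge}
Let $r>4$, $0<s<1$ and $\eta>0$. There is an $M$ such that, for large $L$
and all $a\in\CA_r$, the following has $\BP_a$-probability at least
$1-\eta$. Among the sticks in $Q_{r-4}$ which belong to $M$-large clusters
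of $\omega_s$, all but at most $N$ lie in a single cluster of $\omega$.
\end{lemma}
\begin{proof}
No constant in this proof depends on $M$. Let $E$ be the event that the
conclusion fails. On $E$, the sticks in question can be split into sets $S$
and $S'$, each of size at least $N/3$, such that no cluster of $\omega$
meets both. Let $U,U'\subset Q_{r-2}$ be the sets of $\xi$ that are linked
to some stick of $S$ and of $S'$ respectively.

We first show that $U$ and $U'$ contain enough free positions. By Lemma
\ref{lem:free}(b), every limit $\rho$ of $b$ satisfies $\rho=ae^{-K\rho}$,
and so is bounded below on $Q_{r-2}$ by a positive constant. Hence, for some
$c_0>0$, the expected measure of $\{\xi\in Q_{r-4}:T_Lb(\xi)<c_0\}$ tends to
$0$. Adding $\xi$ to $\omega$ does not change $T_Lb(\xi)$, since linked
sticks do not overlap. By \eqref{eqn:GNZ}, the expected number of sticks
$\xi\in\omega\cap Q_{r-4}$ with $T_Lb(\xi)<c_0$ is therefore $o(N)$. Let
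$D(\xi)$ be the number of sticks of $\omega$ linked to $\xi$. Outside an
event of probability $o(1)$, we have on $E$ that
\[
\int_UbD\geq\frac1N\sum_{\xi\in S}T_Lb(\xi)\geq c_0/4,
\]
and likewise for $U'$. Also $\BE\int D^2\leq C$. By the inequalities of
Markov and Cauchy--Schwarz there is a $c_1>0$ such that, outside an event of
probability $\eta/4$, we have on $E$ that $\int_Ub\geq c_1$ and
$\int_{U'}b\geq c_1$.

The pairs of functions $0\leq f,g\leq w1_{Q_{r-2}}$ with integrals at least
$c_1$ form a weakly compact set. By Lemma \ref{lem:op}(a) and (d), there is
a $j_0$ such that $\sum_{j=1}^{j_0}\langle f,(1_{Q_{r-2}}K)^jg\rangle$ is
bounded away from $0$ on this set. Moreover,
$\langle f,T_L(bT_L)^{j-1}g\rangle$ converges, uniformly in $(f,g,b)$, to
the weakly continuous function obtained on replacing $T_L$ by $\beta K$. Now
take $f=b1_U$ and $g=b1_{U'}$. Call $(\xi_0,\dots,\xi_j)$ a \emph{chain} if
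$\xi_0\in U$, $\xi_j\in U'$ and consecutive sticks are linked. Using the
lower bound on $\rho$, and Lemma \ref{lem:op}(b) to discard overlaps, we
find a $c_2>0$ such that, outside an event of probability $\eta/2$, we have
on $E$ that
\begin{equation}\label{eqn:chains}
\sum_{j=1}^{j_0}N^j\int^*_{\rm chains}\prod_{i=0}^jb(\xi_i)\,d\xi_i\geq c_2 .
\end{equation}

Call $\xi\in\omega_t$ a \emph{$t$-bridge} if it is linked to two different
$M$-large clusters of $\omega_t\setminus\{\xi\}$, and let $W_t$ be the
number of $t$-bridges. Let $t\geq s$, and add the sticks of a chain to
$\omega_t$ one at a time. In the end two different $M$-large clusters have
been joined, so some $\xi_i$ is a $t$-bridge at the moment when it is added.
We integrate out $\xi_{i+1},\dots,\xi_j$ in \eqref{eqn:chains}, and apply
\eqref{eqn:GNZ} to $\xi_0,\dots,\xi_i$ with labels at most $t$. This gives
\[
c_2\big(\BP(E)-\eta/2\big)\leq\frac CN\,\BE\sum_{\xi\text{ a $t$-bridge}}\Pi(\xi)
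\leq C\big(\BE[W_t]/N\big)^{1/2}.
\]
Here $\Pi(\xi)$ is the number of self-avoiding paths with between $0$ and
$j_0$ links which end at $\xi$. The last step uses Cauchy--Schwarz and
$\BE\sum_{\xi\in\omega}\Pi(\xi)^2\leq CN$, which follows from the bound on
the correlation functions.

Since the labels are independent given $\omega$, the integral
$\int_0^1\BE[W_t]\,dt/t$ is the expected number of sticks which merge two
$M$-large clusters on arrival. Each such stick lowers the number of
$M$-large clusters. That number increases, by one, only when at least $M$
sticks enter an $M$-large cluster for the first time. The integral is
therefore at most $\BE|\omega|/M$, and so $\BE[W_t]\leq CN/M$ for some
$t\in[s,1]$. For large $M$ we conclude that $\BP(E)\leq\eta$.
\end{proof}

We need one more fact, which is proved in Appendix \ref{app:gw}. Let
$\theta_-=\inf_{\CM}\theta$.

\begin{lemma}[\bf Survival in a cube]\label{lem:gw}
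Suppose that $\beta\Lambda>1$ on $\CM$. Then $\theta_->0$, and for every
$\eta>0$ there are $s<1$ and $R$ such that, for all $\rho_0\in\CM$,
\[
\int s^2\rho_0(p)\,\BP\big(\GW(s^2\rho_01_{Q_R})\text{ started from }(0,p)
\text{ survives}\big)\,dp\geq\theta_--\eta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii) and (iii)]
Suppose first that $\beta\Lambda>1$ on $\CM$. Let $0<\eta<\theta_-/4$, and
take $s$ and $R$ from Lemma \ref{lem:gw}. Apply Lemma \ref{lem:box} with a
small $\delta\leq1-s$. For large $r$, every $a\in\CA_{4r}$, every
$\rho\in\CM(a)$ and every $M$, we obtain
\[
I_M(s\rho1_{Q_r})\geq(\theta_--2\eta)(2r)^d .
\]
Fix such an $r\geq4$ with $\eta(2r)^d>2$. Then take $M$ from Lemma
\ref{lem:merge}, with $4r$ in place of $r$.

Tile space by translates of $Q_r$. Call a tile $Q$ good if
\begin{itemize}
\item $|G(Q,s,M)|\geq(\theta_--3\eta)(2r)^dN$, and
\item the sticks in the concentric translate of $Q_{4r}$ have a cluster
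which contains all but at most $N$ sticks of $\bigcup_{Q'}G(Q',s,M)$, where
$Q'$ runs over $Q$ and its neighbors.
\end{itemize}
Let $L$ be large, and take any Gibbs measure. By Lemmas \ref{lem:free}(b),
\ref{lem:local} and \ref{lem:merge}, a tile is good with conditional
probability at least $1-2\eta$, given the labelled sticks outside its
translate of $Q_{4r}$. A good tile has $|G(Q,s,M)|>2N$, so the clusters of
two neighboring good tiles have a stick in common. For small $\eta$, by
\cite{LSS}, the good tiles almost surely have an infinite component. This
proves (ii).

Moreover, a given tile lies in an infinite component with a probability that
tends to $1$ as $\eta\to0$. In that case at least $(\theta_--4\eta)(2r)^dN$
of its sticks are in an infinite cluster. Hence
$\liminf v_Ln_\infty(\mu_L)\geq\theta_-$. If instead $\beta\Lambda\leq1$
somewhere on $\CM$, then $\theta_-=0$ and this bound is trivial.

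For the remaining bounds, define $\theta_M$ like $\theta$, with survival
replaced by having at least $M$ individuals. Take $R\geq M$. At an
$(R,\delta)$-regular point, the spatial density of $I_M(\rho)$ lies between
$\theta_M((1-\delta)\rho_0)$ and $\theta_M((1+\delta)\rho_0)$. The variables
$|G(Q_r,1,M)|/N$ are bounded in $L^2$. By Lemmas \ref{lem:free}(b),
\ref{lem:box} and \ref{lem:local}, the limit points of
\[
\BE|G(Q_r,1,M)|/(N(2r)^d),
\]
as $L\to\infty$ and then $r\to\infty$, therefore lie between
$\min_\CM\theta_M$ and $\max_\CM\theta_M$. For $M=1$ this is the claim about
$n(\mu_L)$. A stick of $Q_{r-2M}$ in an infinite cluster belongs to
$G(Q_r,1,M)$, so $\limsup v_Ln_\infty(\mu_L)\leq\max_\CM\theta_M$. The
continuous functions $\theta_M$ decrease to $\theta$ on the compact set
$\CM$, and so their maxima decrease to $\sup_\CM\theta$.
\end{proof}

\appendix
\section{Analytic estimates}\label{app}

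\subsection{Proof of Lemma \ref{lem:op}}\label{app:op}

(a) The sticks $(0,p)$ and $(y,q)$ overlap when $y$ is within distance
$\epsilon$ of the parallelogram $\{sp+tq:|s|,|t|\leq1/2\}$. Up to a set of
volume $O(\epsilon^{d-1})$, this region is the product of the parallelogram
and an orthogonal $(d-2)$-dimensional ball of radius $\epsilon$. Note that
$Ns_d\kappa_{d-2}\epsilon^{d-2}=1$. After a Fourier transform in $x$, the
operator $K_L$ thus acts at frequency $\zeta$ on $L^2(\BS)$ with kernel
\[
k(p,q)\,h(\zeta\cdot p)\,h(\zeta\cdot q)\,m_L(\zeta,p,q)+O(\epsilon),
\qquad h(t)=\frac{\sin(t/2)}{t/2},
\]
where $|m_L|\leq1$ and $|m_L-1|\leq\epsilon|\zeta|$. The kernel of $K$ is
the main term with $m_L=1$. The Hilbert--Schmidt norm of the main term is at
most $C\int h(\zeta\cdot p)^2dp$, which tends to $0$ as $|\zeta|\to\infty$.
Hence $\|K_L-K\|\to0$. The same argument with $\alpha\epsilon$ gives
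$\|K_L+T_L-\alpha^{d-2}K\|\to0$, and $\zeta=0$ gives the uniform bounds.
Finally, cutting off high frequencies shows that $K1_Q$ is a norm limit of
Hilbert--Schmidt operators.

(b) Let $A=1_Q(K_L+T_L)1_Q$. The measure in question is
$N^{-j}\,{\rm tr}A^j$, and ${\rm tr}A^2\leq CN$. By (a), for each $\delta>0$
the number of eigenvalues of $A$ of modulus above $\delta$ stays bounded.
Thus ${\rm tr}A^j\leq C\delta^{j-2}N+O(1)$.

(c) In two steps of $K$, the displacement contains a term $tq$, where $t$
has a bounded density and $q$ is the intermediate direction. For uniform
$q$, this term has density at most $C|y|^{1-d}$. Since $k$ is bounded, for
every $\delta>0$ we get
\[
K^2v_j(x,p)\leq C\delta+C\delta^{1-d}\int_{x+Q_2}v_j .
\]

(d) Let $E$ be the union over $j\geq1$ of the sets where $(1_QK)^jg>0$. It
has positive measure, and $\langle1_{Q\setminus E},K1_E\rangle=0$. By
symmetry,
\[
1_E(x,p)=1_E(x+sp+tq,q)
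\]
for almost all $(x,p,q,s,t)$ with $|s|,|t|\leq1/2$ and both sticks in $Q$.
Using this twice, with a varying intermediate direction, shows that
$1_E(\cdot,q)$ is locally constant in the interior of the cube, and hence
constant. The identity then shows that it does not depend on $q$. Thus $E=Q$
up to a null set. \qed

\subsection{Proof of Lemma \ref{lem:box}}\label{app:box}

For $0\leq\rho\leq w$ on $X$, define
\[
J_\rho(x)=\Omega(\bar\rho(x,\cdot))-\min\Omega
+\frac1{2\max w}\int\!\!\int_{-1/2}^{1/2}\big(\rho(x+sp,p)-\bar\rho(x,p)\big)^2ds\,dp\ \geq0 .
\]
Let $a\in\CA_r$ and $\rho\in\CM(a)$. By \eqref{eqn:bar}, the inequality
$a\leq w$ and the strong convexity of $t\log t$ on $[0,\max w]$,
\[
\Omega_a(\rho)\geq\int_{[-r-1,r+1]^d}\big(J_\rho(x)+\min\Omega\big)\,dx .
\]
Comparing with $\rho_01_{Q_{r-2}}$, where $\rho_0\in\CM$, gives
$\int_{[-r,r]^d}J_\rho\leq Cr^{d-1}$.

The first claim therefore reduces to the following statement. Suppose that
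$0\leq\rho_j\leq w$, that $\rho_j=we^{-K\rho_j}$ on $Q_j$, and that
$\int_{[-j,j]^d}J_{\rho_j}\to0$. Then a subsequence converges in
$L^\infty_{\rm loc}$ to an element of $\CM$.

To see this, take a local weak limit $\rho$. By Lemma \ref{lem:op}(a) and
the equation, the convergence holds in $L^2_{\rm loc}$, and
$\rho=we^{-K\rho}$. On any fixed cube we have, for large $j$,
\[
|\rho_j-\rho|\leq CK|\rho_j-\rho|\leq C^2K^2|\rho_j-\rho| ,
\]
so by Lemma \ref{lem:op}(c) the convergence holds in $L^\infty_{\rm loc}$.
Also $J_\rho=0$. Thus $\rho(\cdot,p)$ is invariant under translations along
$p$, and $\rho(x,\cdot)\in\CM$ for almost every $x$.

It remains to show that $\rho$ does not depend on $x$. Let $\tilde\rho$ be a
mollification of $\rho$ in $x$. It has the same invariance, and it is
continuous in $p$ uniformly in $x$, since $\CM$ is equicontinuous. Given
$x,y$ and $p$, let $q_t$ be the direction from $y$ to $x+tp$. Then
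$q_t\to p$ as $t\to\infty$, and
\[
\tilde\rho(x,p)=\tilde\rho(x+tp,p)=\tilde\rho(x+tp,q_t)+o(1)
=\tilde\rho(y,q_t)+o(1)\to\tilde\rho(y,p).
\]
This proves the first claim.

Now let $w$ be non-degenerate, and let again $\rho\in\CM(a)$. Put
$v=\rho-\rho_*$ and $v_s=v1_{Q_s}$ for $1\leq s\leq r-3$. Expanding the
quadratic term, and using the same convexity as above, we get
\[
0\geq\Omega_a(\rho)-\Omega_a(\rho-v_s)
\geq\int_{\BR^d}J_{\rho_*+v_s}+\langle v_s,K(v-v_s)\rangle .
\]
By \eqref{eqn:nondeg}, the integral is at least
$\gamma\|\bar v_s\|^2+c(\|v_s\|^2-\|\bar v_s\|^2)\geq c'\|v_s\|^2$. Since
$K$ has range $1$, the last term has modulus at most
$C(\|v_{s+1}\|^2-\|v_{s-1}\|^2)$. Hence
$\|v_{s-1}\|^2\leq(1-c)\|v_{s+1}\|^2$. Iterating shows that $v\to0$ in
$L^2_{\rm loc}$ as $r\to\infty$, uniformly in $a$ and $\rho$. As above, the
convergence then holds in $L^\infty_{\rm loc}$. \qed

\subsection{Proof of Lemma \ref{lem:gw}}\label{app:gw}

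Fix $\rho_0\in\CM$, with positive continuous eigenfunction $\psi$ for
$\Lambda(\rho_0)$, and fix $s<1$ with $s^2\beta\Lambda(\rho_0)>1$. Let
$u(x)=1-|x|^2/R^2$ and $f(x,p)=\psi(p)\max(u(x),0)^2$. We claim that for
large $R$ there is a $\nu>1$ with $s^2\beta K(\rho_0f)\geq\nu f$.

Given $p$ and $q$, the displacement $y$ in $K$ is symmetric, and $|y|\leq1$.
If $u(x)\geq R^{-3/2}$, Jensen's inequality shows that the mean of
$\max(u(x+y),0)^2$ is at least $(1-R^{-1/2})^2u(x)^2$. If
$0<u(x)<R^{-3/2}$, then $u(x+y)\geq c/R$ for a fixed positive fraction of
the steps, so the mean is at least $cR^{-2}\geq u(x)^2$. This proves the
claim.

A small multiple $g$ of $f$ then satisfies
$g\leq1-e^{-s^2\beta K(\rho_0g)}$, and so it is a lower bound for the
survival probability of $\GW(s^2\rho_01_{Q_R})$. Starting from the center,
this probability is thus at least some $c>0$, for every direction.

Now let $s\uparrow1$ and $R\to\infty$. Any fixed number of generations
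agrees with those of $\GW(\rho_0)$ with probability tending to $1$. On
survival, the generation sizes of $\GW(\rho_0)$ tend to infinity. Each
individual independently has probability at least $c$ of starting a line
that survives within a fixed distance of it. Hence the integral in the lemma
tends to $\theta(\rho_0)$.

By monotonicity in the intensity, a lower bound for $\rho_0$ remains valid
in a neighborhood of $\rho_0$ in $C(\BS)$ if $s$ is slightly increased. Both
claims now follow from the compactness of $\CM$. \qed

\subsection{Proof of Lemma \ref{lem:onsager}}\label{app:onsager}

(a) Write $H(f)=\int(f\log f-f+1)$ and $V(f)=\langle f-1,k(f-1)\rangle$, and
let $t=\int|f-1|$. Then $H(f)\geq c\min(t,t^2)$. Since the kernel of $k$ is
bounded and non-negative, and $f-1\geq-1$, also $V(f)\geq-C\min(t,t^2)$.
Hence $B_*>0$. For $w\equiv Be^B$ and $B<B'<B_*$,
\[
\Omega(Bf)-\Omega(B)=B\big(H(f)+\tfrac B2V(f)\big)\geq B(1-B/B')H(f),
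\]
which gives \eqref{eqn:nondeg}.

Now let $d=3$. For a probability density $g$ on $\BS$, let
$\Ent(g)=\int g\log g$ and $E(g)=\langle g,kg\rangle$. Put
\[
\Psi(y)=\inf_g\big(\Ent(g)+yE(g)\big),\qquad y>0 .
\]
This function is concave, and the infimum may be taken over bounded even
$g$. We use the inequality
\[
\log\int e^u\,dp\leq\int u\,dp+\frac18\int|\nabla u|^2\,dp
\qquad\text{for even }u\in H^1(\BS),
\]
which is due to Osgood, Phillips and Sarnak \cite{OPS}, and is also a
special case of \cite[Theorem 1.2]{GM}. Let $g_l$ be the component of $g$ in
the spherical harmonics of degree $l$. Optimizing
$\Ent(g)\geq\int gu-\log\int e^u$ over $u$ gives
\begin{equation}\label{eqn:HLS}
\Ent(g)\geq\sum_{l\geq2}\frac{2\|g_l\|^2}{l(l+1)}
=-2-2\iint\log\frac{\sin\angle(p,q)}2\,g(p)g(q)\,dp\,dq .
\end{equation}
The equality is the even part of the Legendre expansion
$\sum_{l\geq1}\frac{2l+1}{l(l+1)}P_l(t)=-1-\log\frac{1-t}2$.

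By the Legendre expansion of $\sqrt{1-t^2}$, the eigenvalue of $k$ is $0$ in
odd degrees and $-\lambda_l$ in even degrees $l\geq2$, where
\[
\lambda_2=\frac18,\qquad\frac{\lambda_{l+2}}{\lambda_l}=\frac{l^2-1}{(l+2)(l+4)} .
\]
Thus $l(l+1)\lambda_l$ decreases from $3/4$, and \eqref{eqn:HLS} gives
$\Ent(g)\geq\frac83(1-E(g))\geq0$. By Jensen's inequality it also gives
\begin{equation}\label{eqn:logbound}
\Ent(g)\geq-2-2\log(\pi E(g)/8).
\end{equation}
Consequently $\Psi(y)\geq y$ for $y\leq8/3$, and
$\Psi(y)\geq2\log(4y/\pi)$ for all $y$. In particular $\Psi(4.6)\geq3.535$,
so by concavity $\Psi(y)\geq\frac83+0.449(y-\frac83)$ on $[8/3,4.6]$.

Take $B=4.6$ and $f=tg$. Then
\[
t^{-1}\big(H(f)+2.3V(f)\big)\geq\log t+3.3/t-5.6+\Psi(2.3t),
\]
and we check that the right-hand side is non-negative.
\begin{itemize}
\item If $2.3t\leq8/3$, it is at least $(\log t-1+1/t)+2.3(t-2+1/t)\geq0$.
\item If $8/3\leq2.3t\leq4.6$, it is at least $\log t+1.0327t+3.3/t-4.1307$.
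This is minimal at $t=1.3678\ldots$, where it exceeds $0.007$.
\item If $t\geq2$, it is at least $3\log t+3.3/t-5.6+2\log(9.2/\pi)$. This
is increasing, and it exceeds $0.27$ at $t=2$.
\end{itemize}
Hence $B_*\geq4.6$.

\medskip
(b) Write $\rho_z=mg$ with $\int g=1$, and let $h=k\rho_z$. Since
$\rho_z=ze^{-h}\geq ze^{-4m/\pi}$, we have $m\to\infty$. The density $g$
attains $\Psi(m/2)$. The uniform density on a cap of radius $1/m$ shows that
$\Psi(m/2)\leq2\log m+C$. Together with \eqref{eqn:logbound}, this gives
$\int hg=mE(g)\leq C$.

Let $p_0$ minimize $h$, and put $m'=4m/\pi$. The triangle inequality for
$\sin\angle$ gives
\[
|h(p)-m'\sin\angle(p,p_0)|\leq h(p_0)\leq C .
\]
Draw $p$ from $g$, with its sign chosen so that $p\cdot p_0\geq0$. Let
$Y_z\in\BR^2$ be $m'$ times its projection onto $p_0^\perp$. Since
$g\propto e^{-h}$, the $Y_z$ have uniformly exponential tails, and
$|h(p)-|Y_z||\leq C$. In these coordinates, $m'\sin\angle(p,q)$ converges
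locally uniformly to the Euclidean distance. Hence any subsequential limit
$Y$ of $Y_z$ has density proportional to $e^{-W}$, where
\[
W(x)=\BE|x-Y| ,
\]
and along the subsequence $\int h^jg\to\BE[W(Y)^j]$ for $j=1,2$.

Let $Y'$ be an independent copy of $Y$. Integration by parts and symmetry
give
\[
2=\BE[Y\cdot\nabla W(Y)]=\BE\Big[Y\cdot\frac{Y-Y'}{|Y-Y'|}\Big]=\frac12\BE|Y-Y'| ,
\]
so that $\BE[W(Y)]=4$. By a theorem of Nguyen and Wang, see
\cite[Theorem 2.3]{FMW}, a random vector $Y$ in $\BR^j$ with log-concave
density $f$ satisfies ${\rm Var}(\log f(Y))\leq j$. Since $W$ is convex, we
get $\BE[W(Y)^2]\leq16+2$.

The form $\langle\cdot,k\,\cdot\rangle$ has exactly one positive eigenvalue,
and so it satisfies the reverse Cauchy--Schwarz inequality
\[
\langle\rho_zf,k(\rho_zf)\rangle\,\langle\rho_z,k\rho_z\rangle
\leq\langle\rho_zf,h\rangle^2\leq\int f^2\rho_z\int h^2\rho_z .
\]
Using this for the upper bound, and the test function $f=1$ for the lower
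bound,
\[
\int hg\leq\Lambda(\rho_z)\leq\int h^2g\Big/\int hg .
\]
The left-hand side tends to $4$, and every limit point of the right-hand
side is at most $18/4$.

\medskip
(c) Fix $w$ and put $c_0=1/(6\max w)$. Let $\mathcal V$ be the span of the
even spherical harmonics up to a degree so large that $k\geq-c_0$ on
$\mathcal V^\perp$, and let $\Pi$ be the projection onto $\mathcal V$. For
$\psi\in\mathcal V$, the functional for $we^\psi$ is
$\Omega^\psi(\rho)=\Omega(\rho)-\langle\rho,\psi\rangle$. Thus
$\Phi(\psi)=-\min\Omega^\psi$ is convex. By Alexandrov's theorem, it has a
second order expansion at almost every $\psi$. Fix such a $\psi$ with
$|\psi|\leq1$, as small as we like.

Let $0\leq\rho\leq we^\psi$ and $e(\rho)=\Omega^\psi(\rho)+\Phi(\psi)$. For
small $\psi'\in\mathcal V$,
\[
e(\rho)\geq\langle\rho,\psi'\rangle-\Phi(\psi+\psi')+\Phi(\psi)
\geq\langle\Pi\rho-\nabla\Phi(\psi),\psi'\rangle-C\|\psi'\|^2 .
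\]
Hence $e(\rho)\geq c\|\Pi\rho-\nabla\Phi(\psi)\|^2$. If $\rho_*$ minimizes
$\Omega^\psi$ and $v=\rho-\rho_*$, it follows that
$\Pi\rho_*=\nabla\Phi(\psi)$ and $e(\rho)\geq c\|\Pi v\|^2$. On the other
hand, since $\rho,\rho_*\leq3\max w$,
\[
e(\rho)=\int\Big(\rho\log\frac\rho{\rho_*}-v\Big)+\frac12\langle v,kv\rangle
\geq\frac{c_0}2\|v\|^2-C\|\Pi v\|^2 .
\]
These two bounds give \eqref{eqn:nondeg} for $we^\psi$. \qed

\end{document}
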